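\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\usepackage[margin=1.1in]{geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}

\title{Small Violations of Single Crossing and the Limits of Efficient Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With interdependent values, a single item can be sold efficiently if valuations satisfy single crossing. We ask how much welfare survives when the condition holds only up to a factor $c>1$. As $c$ falls to one, the known lower bounds on the approximation factor tend to one, while the best general upper bound for $n$ bidders remains of order $\log n$. We show that the truth is a constant strictly above one. For every $c>1$, three bidders suffice to force a factor of $16/15$ on randomized auctions and $5/4$ on deterministic ones, so achievable welfare is discontinuous at single crossing. Conversely, a universally truthful auction attains a constant factor whenever $c-1=O(1/\log n)$, and the factor $2+o(1)$ whenever $(c-1)\log n\to0$. We also identify the range of values at which the discontinuity appears.
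\end{abstract}

\section{Introduction}

\noindent Bidders often hold information that matters to their rivals. A firm's survey of an oil tract, or its forecast of demand for a licence, changes what the asset is worth to every participant. The seller must then elicit information from bidders whom that information may hurt.

The classical answer rests on \emph{single crossing}: each signal moves its holder's value at least as much as it moves anyone else's. Under this condition a generalized Vickrey auction is efficient \citep{Maskin1992,Ausubel1999}. The condition is an exact inequality, and a seller who has estimated the valuations can hardly be sure of it. \citet{EFFG2018} therefore introduced \emph{$c$-single crossing}, which lets a signal move a rival's value up to $c$ times as much as its holder's, and asked what fraction of the optimal welfare a truthful auction can guarantee.

The answer has been unknown even for $c$ arbitrarily close to one. The best general upper bound on the approximation factor, due to \citet{Feldman2026}, tends to $H_n-1/2$ as $c\downarrow1$, where $H_n$ is the $n$th harmonic number. To our knowledge, every earlier lower bound tends to one. A tiny violation might thus be harmless, or it might cost nearly all welfare in a large auction.

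This paper rules out both possibilities. Our first result is a \emph{discontinuity}. For every $c>1$ there is an instance with three bidders in which each truthful auction loses at least one sixteenth of the optimal welfare at some signal profile. A deterministic auction loses at least one fifth. The reason is that $c$-single crossing limits the violation relative to the change in values. When a signal raises values by several orders of magnitude, a proportionally tiny violation can erase a lead that was substantial at the lower scale. Three such leads can be arranged in a cycle that no allocation respects.

Our second result is a \emph{constant guarantee}. We construct a universally truthful auction whose factor is at most $11\,n^{8(c-1)}$, and which can be tuned to achieve $2+o(1)$ when $(c-1)\log n\to0$. It mixes two rules. If some signal accounts for much of the highest value, the holder of that signal must have a high value herself, and we can sell to her. Otherwise we perturb values with noise and sell to a bidder who leads by a margin large enough to absorb the violation. The noise must be proportional to values, yet it must not vary between reports that compete for the same item. A \emph{common random scale} meets both requirements.

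Finally, we locate the source of the discontinuity. Suppose the highest value varies by a factor of at most $\Lambda$ across signal profiles. For a fixed number of bidders, the optimal factor tends to one as $c\downarrow1$ if and only if $(c-1)\Lambda\to0$.

These results settle the continuity question and determine the optimal factor up to an absolute constant for $1<c\le 1+O(1/\log n)$. They do not give the exact limiting constant, which we place between $16/15$ and $2$. Nor do they determine how the factor grows with $n$ when $c>1$ is fixed.

\paragraph{Contribution to Literature}

Efficient auctions in the model of \citet{MilgromWeber1982} are studied by \citet{Maskin1992}, \citet{Ausubel1999} and \citet{DasguptaMaskin2000}, among others. \citet{JehielMoldovanu2001} show that efficiency generally fails with multidimensional signals. Our impossibility uses one-dimensional signals and valuations that come arbitrarily close to satisfying single crossing.

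The closest work concerns approximation under $c$-single crossing. \citet{EFFG2018} obtain the deterministic factor $c(n-1)$ and the randomized factor $2c^{3/2}\sqrt n$. They obtain the factor $c$ for two bidders or binary signals, and show by example that this does not extend to three bidders in general. \citet[Theorem 5.1]{Feldman2026} improves the randomized factor to $2-1/c+c(H_n-H_2)$. She also records the lower bounds $nc/(n+c-1)$, based on a construction of \citet{EFFG2018}, and $3c/(c+2)$, the latter for universally truthful mechanisms. Our lower bound is the stronger one for $c$ near one, and our upper bound removes the dependence on $n$ in that range.

Several ingredients of our auction have precedents. Its pivot rule is a small variant of the rule that \citet{Feldman2026} applies to random samples of bidders. The effect of deleting one signal on the highest value also drives the mechanism of \citet{LuSunZhou2022}. Extending a win to all higher reports is the propagation technique of \citet{EFFG2018}. Random discretization of values appears in \citet{EFGMM2023}, and our use of exponential noise follows the analysis of noisy maxima in differential privacy \citep{DworkRoth2014}. What is new is the cycle across scales in the lower bound, and the coupling of scales that makes a noisy comparison exactly truthful.

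\paragraph{Organization} Section~\ref{sec:model} presents the model. Section~\ref{sec:lower} establishes the discontinuity, and Section~\ref{sec:upper} constructs the auction. Section~\ref{sec:range} turns to bounded values. Section~\ref{sec:conclusion} closes with open questions. All proofs are in the Appendix.

\section{Model}\label{sec:model}

\subsection{Environment}

A seller (he) offers one item to $n\ge2$ bidders (she).

\paragraph{Signals and Values} Bidder $i$ privately observes a signal $s_i\in\{0,1,\dots,k_i\}$. Her value for the item at the profile $s=(s_1,\dots,s_n)$ is $v_i(s)\ge0$. The functions $v_i$ are publicly known and nondecreasing in each signal. Utility is quasi-linear. The optimal welfare is
\[
V(s)\equiv\max_i v_i(s).
\]

\paragraph{Approximate Single Crossing} For $c\ge1$, valuations satisfy \emph{$c$-single crossing} if
\begin{equation}\label{eq:sc}
v_j(s)-v_j(t_i,s_{-i})\le c\,\big[v_i(s)-v_i(t_i,s_{-i})\big]
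\qquad\text{for all } i,j,s\text{ and } t_i\le s_i.
\end{equation}
By telescoping, it is enough to check $t_i=s_i-1$. Throughout, we write
\[
h\equiv H_n-1\in[\tfrac12,\ln n],\qquad \theta\equiv(c-1)h.
\]
The index $\theta$ measures the violation relative to the size of the auction.

\subsection{Auction Design Problem}

A mechanism maps reports into winning probabilities $x_i(s)$, with $\sum_i x_i(s)\le1$, and payments. It is \emph{truthful in expectation} if reporting her signal maximizes each bidder's expected utility at every profile, given that the others report truthfully. It is \emph{universally truthful} if it is a lottery, drawn independently of the reports, over deterministic truthful mechanisms. It achieves the \emph{factor} $\alpha$ if
\[
\sum_i x_i(s)v_i(s)\ge V(s)/\alpha\qquad\text{at every profile } s.
\]

Let $\rho^E(n,c)$ be the infimum of those $\alpha$ such that every $n$-bidder instance satisfying \eqref{eq:sc} admits a mechanism that is truthful in expectation and achieves the factor $\alpha$. Define $\rho^U(n,c)$ and $\rho^D(n,c)$ likewise for universally truthful and deterministic mechanisms. Then $\rho^E\le\rho^U\le\rho^D$. All three are nondecreasing in $c$, and equal one at $c=1$.

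A deterministic allocation rule is \emph{monotone} if a winner still wins after raising her report. The following standard facts \citep{RoughgardenTalgamCohen2016} let us work with allocation rules alone.

\begin{lemma}[Monotonicity]\label{lem:mono}\ \\
(i) A monotone deterministic rule is truthful and ex post individually rational if losers pay nothing and the winner pays her value at her lowest winning report.\\
(ii) Suppose a mechanism is truthful in expectation, and the profiles $s$ and $t$ differ only in bidder $i$'s signal. If $v_i(s)>v_i(t)$, then $x_i(s)\ge x_i(t)$.
\end{lemma}

\subsection{Model Discussion}

First, we put no restriction on how different signals interact. If valuations are also submodular over signals, in the sense of \citet{EFFGK2019}, the deterministic factor is $c$ \citep[Theorem 4.1]{Feldman2026}. As noted above, the same holds with two bidders or binary signals. A discontinuity therefore requires complementary signals, at least three bidders and at least three signal levels. Our example has exactly three of each.

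Second, the seller may withhold the item. Our lower bounds allow this, and they impose no participation constraint. Our upper bounds hold for universally truthful and individually rational mechanisms, with constants that do not depend on the number of signal levels.

\section{The Cost of a Small Violation}\label{sec:lower}

We first show that efficiency does not survive any relaxation of single crossing.

\subsection{An Instance with Two Scales}

Fix $c>1$. There are three bidders, with signals in $\{0,1,2\}$. Values at five profiles are as follows.
\begin{equation}\label{eq:table}
\begin{array}{cccccc}
\toprule
(s_1,s_2,s_3) & (0,0,0)&(0,1,0)&(0,2,0)&(0,1,1)&(0,2,1)\\
\midrule
(v_1,v_2,v_3) & (0,0,0)&(0,2,1)&(2,4,1)&(3,2,4)&(5,4,4)\\
\bottomrule
\end{array}
\end{equation}
Extend the table by applying the rotation $(a_1,a_2,a_3)\mapsto(a_3,a_1,a_2)$ to signals and values together. For instance, the profile $(0,0,1)$ has values $(1,0,2)$. This gives a set $L$ of thirteen \emph{low} profiles. Every other profile is \emph{high}, and there all three bidders have the value
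\begin{equation}\label{eq:high}
M+s_1+s_2+s_3,\qquad\text{where } M\equiv\frac{5c}{c-1}.
\end{equation}

\begin{lemma}[Validity]\label{lem:valid}\ \\
The valuations \eqref{eq:table}--\eqref{eq:high} are nondecreasing, strictly increasing in the own signal, and satisfy $c$-single crossing.
\end{lemma}

Exact single crossing holds among the low profiles and among the high ones. It fails only on steps from low to high. There, differences of at most five units disappear against a jump of order $M$.

\subsection{Discontinuity at Single Crossing}

\begin{proposition}[Discontinuity]\label{prop:lower}\ \\
For every $n\ge3$ and every $c>1$,
\[
\rho^E(n,c)\ge\frac{16}{15}\qquad\text{and}\qquad\rho^D(n,c)\ge\frac54 .
\]
\end{proposition}

\paragraph{The Cycle} At the high profile $(1,1,1)$ all values are equal, so the seller is content to sell to anyone. Suppose he sells to bidder 2. She must then also win at $(1,2,1)$. Bidder 1 therefore loses at $(1,2,1)$, and so must lose at $(0,2,1)$. But at $(0,2,1)$ bidder 1 has value 5 and her rivals have value 4. By rotation, selling to either of the other two bidders causes the same loss elsewhere. The seller must misallocate at a low profile or withhold the item at a high one.

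\paragraph{The Role of Scale} Under exact single crossing, bidder 1's lead at $(0,2,1)$ would persist to $(1,2,1)$. Since bidder 2 would be behind her there, bidder 2 would also be behind her at $(1,1,1)$. The three rotations would then give a cyclic strict ranking of three numbers, which is impossible. Any $c>1$ removes this obstacle once $M$ is large enough.

\section{A Constant Guarantee}\label{sec:upper}

We now show that the loss remains bounded however many bidders take part. Fix $c>1$. The example suggests treating separately those profiles at which one signal determines the scale of values. To measure this, let
\[
\sigma(s)\equiv\min_i V(0,s_{-i})
\]
be the lowest optimal welfare that can result from resetting a single signal to zero.

\subsection{Simplifying the Design Problem}

\paragraph{Influential Signals} The \emph{pivot rule} sells to the bidder $i$ who minimizes $V(0,s_{-i})$, breaking ties in favor of the lowest index.

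\begin{lemma}[Pivot Rule]\label{lem:pivot}\ \\
The pivot rule is monotone, and its welfare at $s$ is at least $[V(s)-\sigma(s)]/c$.
\end{lemma}

It remains to collect roughly $\sigma(s)$ with a second rule.

\paragraph{Clear Leads} Let $\xi_1,\dots,\xi_n$ be independent exponential random variables with mean one.

\begin{definition}[Leader]\ \\
Bidder $i$ \emph{leads at $s$ with noise level $T>0$} if
\[
v_i(s)+T\xi_i>c\,v_j(s)+T\xi_j\qquad\text{for all } j\ne i.
\]
\end{definition}

We would like to sell to any bidder who leads at her own report or at a lower one. Such a rule is monotone by construction. The factor $c$ in the definition ensures that it never promises the item twice.

\begin{lemma}[Uniqueness]\label{lem:unique}\ \\
Fix $\xi$, $T$ and $s$. At most one bidder $i$ leads with noise level $T$ at some profile $(t_i,s_{-i})$ with $t_i\le s_i$.
\end{lemma}

\begin{lemma}[Value of the Leader]\label{lem:value}\ \\
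For every $s$ and $T>0$,
\[
\sum_i v_i(s)\Pr[\,i\text{ leads at $s$ with noise level }T\,]\ \ge\ e^{-(c-1)V(s)/T}\,\big[V(s)-hT\big].
\]
\end{lemma}

Lemma~\ref{lem:value} displays the trade-off in choosing $T$. Too little noise leaves near-ties unresolved, so that nobody leads. Too much lets a low-valued bidder win. Both losses are small when $(c-1)V(s)\ll T\ll V(s)/h$, and such a $T$ exists when $\theta$ is small.

\subsection{The Auction}

A good noise level is proportional to $V(s)$. Lemma~\ref{lem:unique}, however, requires the same noise level at the profiles where two bidders acquire their claims. We reconcile these demands by rounding $V(s)$ down to a random grid.

Let $\Pi$ be a Poisson process of rate one on the real line, independent of $\xi$, and let $G=\{e^y:y\in\Pi\}$. When $V(s)>0$, define the \emph{scale}
\[
u(s)\equiv\max\{g\in G:g\le V(s)\},
\]
which exists almost surely. Call $s$ \emph{stable} if $V(s)>0$ and $u(s)\le\sigma(s)$. At a stable profile, resetting one signal cannot change the scale.

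\begin{lemma}[Common Scale]\label{lem:scale}\ \\
(i) Let $i\ne j$, $t_i\le s_i$ and $t_j\le s_j$. If $(t_i,s_{-i})$ and $(t_j,s_{-j})$ are both stable, they have the same scale.\\
(ii) If $V(s)>0$, then $u(s)/V(s)$ is uniformly distributed on $(0,1)$.
\end{lemma}

The auction has one parameter $\kappa>0$. Before reports are made, the seller draws $\xi$, $G$ and a fair coin.
\begin{itemize}
\item On heads, he runs the pivot rule.
\item On tails, he runs the \emph{leader rule}. Bidder $i$ wins at $s$ if there is a stable profile $t=(t_i,s_{-i})$, with $t_i\le s_i$, at which she leads with noise level $\kappa u(t)$. If there is no such bidder, he keeps the item.
\end{itemize}
Payments are those of Lemma~\ref{lem:mono}(i).

\begin{proposition}[Welfare Guarantee]\label{prop:upper}\ \\
The auction is feasible, universally truthful and ex post individually rational.\\
(i) With $\kappa=1/(2h)$, it achieves the factor $11e^{8\theta}\le11\,n^{8(c-1)}$.\\
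(ii) If $\theta<1$ and $\kappa=\sqrt{(c-1)/h}$, its expected welfare at every profile $s$ is at least
\[
\frac{V(s)}2\left[\frac1c-\frac{\sqrt\theta}{2}\Big(3+\ln\frac1\theta\Big)\right].
\]
\end{proposition}

\paragraph{Division of Labor} By Lemma~\ref{lem:scale}(ii), a profile is stable with probability exactly $\sigma(s)/V(s)$. For small $\theta$, the leader rule thus collects about $\sigma(s)$, while the pivot rule collects about $V(s)-\sigma(s)$. The two amounts add up to the optimum. Each rule runs half of the time, which accounts for the factor two.

\begin{corollary}\label{cor:limit}
For every $n\ge3$,
\[
\frac{16}{15}\le\lim_{c\downarrow1}\rho^E(n,c)\le\lim_{c\downarrow1}\rho^U(n,c)\le2 .
\]
For a sequence $c_n>1$, we have $\rho^U(n,c_n)=O(1)$ if $(c_n-1)\ln n=O(1)$, and $\rho^U(n,c_n)\le2+o(1)$ if $(c_n-1)\ln n\to0$.
\end{corollary}

\subsection{Implementation}

The seller evaluates values only at profiles obtained by lowering at most two reports. With at most $k$ signal levels per bidder, the allocation requires $O(n^3k)$ value queries. Only finitely many grid points matter: those between the smallest and largest positive values of $V$, and the last point below this interval. They can be drawn in advance.

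\section{Bounded Values}\label{sec:range}

The instance of Section~\ref{sec:lower} uses values of order $1/(c-1)$ alongside values of order one. We now show that such a spread is necessary. An instance has \emph{range} at most $\Lambda$ if $V(\mathbf 0)>0$ and $V(s)\le\Lambda V(\mathbf 0)$ for all $s$.

\begin{proposition}[Bounded Range]\label{prop:range}\ \\
Let $c>1$ and $\Lambda>1$.\\
(i) If $\theta\Lambda<1$, every instance of range at most $\Lambda$ admits a universally truthful and individually rational auction with expected welfare at least $(1-\sqrt{\theta\Lambda})^2\,V(s)$ at every $s$.\\
(ii) If $n\ge3$, there is an instance of range at most $\Lambda$ in which every factor achieved by a mechanism that is truthful in expectation is at least
\[
1+\frac{y}{15y+33c-18},\qquad\text{where } y\equiv(c-1)(\Lambda-1).
\]
\end{proposition}

With a bounded range, one noise level serves all profiles, and the pivot rule is not needed. Fix $n\ge3$, let $c\downarrow1$, and allow $\Lambda$ to vary with $c$. By the two parts of the proposition, the optimal worst-case factor tends to one exactly when $(c-1)\Lambda\to0$. A seller can thus tolerate a small error in single crossing, provided it is small compared with the ratio of the lowest to the highest stakes he may face.

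\section{Conclusion}\label{sec:conclusion}

Single crossing is a knife-edge condition for worst-case efficiency. An arbitrarily small violation can cost a fixed share of welfare, because it permits leads at a low scale to vanish at a high one. The damage is nevertheless bounded independently of the number of bidders, as long as the violation is at most of order $1/\log n$.

Three questions remain. The first is the exact limit in Corollary~\ref{cor:limit}; we have no reason to think that either bound is tight. The second is whether deterministic auctions also have a bounded limit, for which we know only the bounds $5/4$ and $n-1$. The third is the growth of the randomized factor for fixed $c>1$, where the logarithmic bound of \citet{Feldman2026} is better than ours.

\section*{Appendix: Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:mono}]
(i) Fix $s_{-i}$. If bidder $i$ has no winning report, her utility is always zero. Otherwise let $b$ be her lowest winning report. Every report at or above $b$ gives her the item at the price $v_i(b,s_{-i})$, and every lower report gives her zero. Her value is at least this price when $s_i\ge b$ and at most this price when $s_i<b$. Truthful reporting is therefore optimal and yields nonnegative utility.

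(ii) Adding the incentive constraints between $s$ and $t$ cancels the expected payments and gives $[v_i(s)-v_i(t)][x_i(s)-x_i(t)]\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:valid}]
The profiles below $(0,2,1)$ are the five in \eqref{eq:table} and $(0,0,1)$. Hence $L$ is the set of profiles lying below some rotation of $(0,2,1)$. In particular, raising a signal never leads from a high profile to a low one. Consider a step that raises one signal by one.

Suppose both profiles are low. Up to rotation, the step is one of the following seven, where we write profiles without commas.
\[
\begin{array}{ccc}
\toprule
\text{step}&\text{bidder raising her signal}&\text{change in }(v_1,v_2,v_3)\\
\midrule
000\to010&2&(0,2,1)\\
010\to020&2&(2,2,0)\\
001\to011&2&(2,2,2)\\
011\to021&2&(2,2,0)\\
000\to001&3&(1,0,2)\\
010\to011&3&(3,0,3)\\
020\to021&3&(3,0,3)\\
\bottomrule
\end{array}
\]
All changes are nonnegative. The change for the bidder who raises her signal is positive and is the largest.

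If both profiles are high, every value rises by one.

If the step leads from a low profile to a high one, the new common value is some $m\ge M>5$. Old values lie in $[0,5]$, so every change lies in $[m-5,m]$. Finally, $m\ge5c/(c-1)$ is equivalent to $m\le c(m-5)$, which gives \eqref{eq:sc}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We prove a slightly more general bound for later use. Add a constant $\beta\ge0$ to the values of all three bidders. If $n>3$, add $n-3$ bidders with a single signal level and value zero. Neither change affects the properties in Lemma~\ref{lem:valid} for the first three bidders, and \eqref{eq:sc} continues to hold.

Suppose a mechanism is truthful in expectation and obtains a fraction $r$ of the optimal welfare at every profile. At $(0,2,1)$, its welfare is at most $\beta+4+x_1(0,2,1)$ and the optimum is $\beta+5$. Hence
\[
1-x_1(0,2,1)\le(\beta+5)(1-r).
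\]
Lemma~\ref{lem:mono}(ii) for bidder 2, feasibility, and Lemma~\ref{lem:mono}(ii) for bidder 1 give, in turn,
\[
x_2(1,1,1)\le x_2(1,2,1)\le1-x_1(1,2,1)\le1-x_1(0,2,1).
\]
The instance is invariant under rotation, so the same argument shows that
\begin{equation}\label{eq:cap}
x_i(1,1,1)\le(\beta+5)(1-r)\qquad\text{for } i=1,2,3.
\end{equation}
At $(1,1,1)$ these three bidders have the same positive value and all others have value zero. Thus $r\le\sum_{i=1}^3x_i(1,1,1)\le3(\beta+5)(1-r)$, that is,
\begin{equation}\label{eq:beta}
\frac1r\ge1+\frac1{3(\beta+5)} .
\end{equation}
Taking $\beta=0$ gives the bound $16/15$.

Now let the mechanism be deterministic, with $\beta=0$ and $r>4/5$. By \eqref{eq:cap}, $x_i(1,1,1)<1$, and hence $x_i(1,1,1)=0$, for $i=1,2,3$. Welfare at $(1,1,1)$ is then zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pivot}]
Let $i$ be the winner at $s$. Raising $s_i$ leaves $V(0,s_{-i})$ unchanged and weakly raises $V(0,s_{-j})$ for each $j\ne i$. Since ties are broken in a fixed order, $i$ still wins. Let $w$ satisfy $v_w(s)=V(s)$. By \eqref{eq:sc},
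\[
V(s)-\sigma(s)\le v_w(s)-v_w(0,s_{-i})\le c\,[v_i(s)-v_i(0,s_{-i})]\le c\,v_i(s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unique}]
Suppose $i$ leads at $a=(t_i,s_{-i})$ and $j\ne i$ leads at $b=(t_j,s_{-j})$. Adding the inequality for $i$ against $j$ to the inequality for $j$ against $i$ cancels the noise:
\begin{equation}\label{eq:leads}
[v_i(a)-c\,v_j(a)]+[v_j(b)-c\,v_i(b)]>0 .
\end{equation}
Let $q$ be the profile with coordinates $t_i$ and $t_j$ that agrees with $s$ elsewhere. Then $a$ arises from $q$ by raising $j$'s signal, and $b$ arises from $q$ by raising $i$'s signal. By \eqref{eq:sc},
\[
v_i(a)-c\,v_j(a)\le v_i(q)-c\,v_j(q),\qquad v_j(b)-c\,v_i(b)\le v_j(q)-c\,v_i(q).
\]
The right-hand sides sum to $(1-c)[v_i(q)+v_j(q)]\le0$, contradicting \eqref{eq:leads}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:value}]
We suppress the argument $s$. Let $I$ be the almost surely unique maximizer of $v_i+T\xi_i$. Since $c\,v_j\le v_j+(c-1)V$, bidder $i$ leads whenever
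\[
v_i+T\xi_i>\max_{j\ne i}\{v_j+T\xi_j\}+(c-1)V .
\]
An exponential variable with mean one satisfies $\Pr[\xi_i>a+b]\ge e^{-b}\Pr[\xi_i>a]$ for all real $a$ and all $b\ge0$. Conditioning on $\xi_{-i}$, we obtain
\[
\Pr[i\text{ leads}]\ge e^{-(c-1)V/T}\Pr[I=i].
\]
It remains to bound $\E[v_I]$. Let $v_w=V$. Then $v_I+T\max_j\xi_j\ge v_I+T\xi_I\ge V+T\xi_w$. Since $\E[\max_j\xi_j]=H_n$ and $\E[\xi_w]=1$, we have $\E[v_I]\ge V-hT$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
(i) Let $a=(t_i,s_{-i})$ and $b=(t_j,s_{-j})$. Resetting $j$'s signal in $a$ to zero gives a profile that lies below $b$ in every coordinate. Stability of $a$ therefore implies
\[
u(a)\le\sigma(a)\le V(0,a_{-j})\le V(b).
\]
As $u(a)\in G$, this gives $u(a)\le u(b)$. The reverse inequality is symmetric.

(ii) For $x\in(0,1)$, we have $u(s)\le xV(s)$ exactly when $\Pi$ has no point in the interval $(\ln V(s)+\ln x,\ \ln V(s)]$. This has probability $e^{\ln x}=x$.
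\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Fix $\xi$ and $G$. If two bidders won at $s$ under the leader rule, the profiles supporting their claims would have the same scale by Lemma~\ref{lem:scale}(i), and hence the same noise level. This contradicts Lemma~\ref{lem:unique}, so the leader rule is feasible. It is monotone, because a profile that supports a bidder's claim also supports it at each of her higher reports. Lemmas~\ref{lem:mono}(i) and \ref{lem:pivot} now give universal truthfulness and individual rationality.

Fix $s$ with $V(s)>0$, and put $z=\sigma(s)/V(s)\in[0,1]$. Condition on $G$ and write $x=u(s)/V(s)$. If $x\le z$, then $s$ is stable, and a bidder who leads at $s$ with noise level $\kappa xV(s)$ wins under the leader rule. The noise is independent of $G$, so Lemma~\ref{lem:value} applies. Combining it with Lemmas~\ref{lem:pivot} and \ref{lem:scale}(ii), the expected welfare $W$ of the auction satisfies
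\begin{equation}\label{eq:W}
\frac{2W}{V(s)}\ \ge\ \frac{1-z}{c}+\int_0^z e^{-(c-1)/(\kappa x)}\,(1-\kappa hx)\,\dd x .
\end{equation}

(i) With $\kappa=1/(2h)$, the integrand is $e^{-2\theta/x}(1-x/2)$, which is nonnegative. If $z\ge1/2$, integrating over $[1/4,1/2]$ alone gives at least $\frac3{16}e^{-8\theta}$. Hence $W\ge\frac3{32}e^{-8\theta}V(s)$. If $z<1/2$, the first term in \eqref{eq:W} gives $W\ge V(s)/(4c)$, and $c=1+\theta/h\le1+2\theta\le e^{8\theta}$. In both cases $W\ge V(s)/(11e^{8\theta})$. The last inequality in the statement follows from $h\le\ln n$.

(ii) Put $\eta=\sqrt\theta<1$. With the stated $\kappa$, the integrand is
\[
e^{-\eta/x}(1-\eta x)\ \ge\ 1-\min\{1,\eta/x\}-\eta x .
\]
The subtracted terms are nonnegative, so we may integrate them over all of $[0,1]$. Their integral is $\eta+\eta\ln(1/\eta)+\eta/2$. Therefore
\[
\frac{2W}{V(s)}\ \ge\ \frac{1-z}c+z-\eta\Big(\frac32+\ln\frac1\eta\Big)\ \ge\ \frac1c-\frac{\sqrt\theta}2\Big(3+\ln\frac1\theta\Big).\qedhere
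\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
The limits exist because the factors are monotone in $c$. The lower bound is Proposition~\ref{prop:lower}. Since $\theta\le(c-1)\ln n$, Proposition~\ref{prop:upper}(i) gives a bounded factor when $(c-1)\ln n$ is bounded. If $(c-1)\ln n\to0$, then $\theta\to0$ and $c\to1$, so the bracket in Proposition~\ref{prop:upper}(ii) tends to one. This covers both the case of fixed $n$ and the case of a sequence $c_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:range}]
(i) Set $T=V(\mathbf 0)\sqrt{(c-1)\Lambda/h}$. Let bidder $i$ win at $s$ if she leads with noise level $T$ at some $(t_i,s_{-i})$ with $t_i\le s_i$. For each $\xi$, this rule is monotone, and it is feasible by Lemma~\ref{lem:unique}. Use the payments of Lemma~\ref{lem:mono}(i). Since $V(\mathbf 0)\le V(s)\le\Lambda V(\mathbf 0)$,
\[
\frac{(c-1)V(s)}{T}\le\sqrt{\theta\Lambda}\qquad\text{and}\qquad hT\le\sqrt{\theta\Lambda}\;V(s).
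\]
Lemma~\ref{lem:value} and the inequality $e^{-a}\ge1-a$ give the claim.

(ii) Take the instance in the proof of Proposition~\ref{prop:lower}, with
\[
\beta=\frac{M+6}{\Lambda-1}=\frac{11c-6}{y}.
\]
Then $V(\mathbf 0)=\beta$, and the largest value is $\beta+M+6=\Lambda\beta$. Substituting $\beta$ into \eqref{eq:beta} gives the stated bound.
\end{proof}

\end{document}
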